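\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newcommand{\der}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\D}{\mathcal D}

\begin{document}
\title[Identities of right-symmetric Witt algebras]{Minimal identities and the finite basis problem for right-symmetric Witt algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An algebra is right-symmetric if its associator is symmetric in the last two arguments. Vector fields in $n$ variables, with the product $u\der_i\circ v\der_j=v\der_j(u)\der_i$, form the right-symmetric Witt algebra of rank $n$. Dzhumadil'daev found its left polynomial identities of minimal degree. We consider arbitrary identities. In characteristic $0$ we prove that there are none of degree less than $2n+1$, that those of degree $2n+1$ are spanned by standard polynomials, and that for $n\ge4$ the identities have no finite basis. For the algebras $W_n(\mathbf m)$ in characteristic $p>2$ the first two statements hold for multilinear identities, and over an infinite field there is no finite basis for any $n\ge3$.
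\end{abstract}
\maketitle

\section{Introduction}

Two basic facts are known about the identities of the matrix algebra $Mat_n$. Their minimal degree is $2n$, and the multilinear identities of this degree are the multiples of the standard polynomial (Amitsur and Levitzki \cite{AL}). In characteristic $0$ they all follow from finitely many (Kemer \cite{Kemer}). We show that the first fact has a full analogue for right-symmetric Witt algebras, and that the second one fails for them.

Let $K$ be a field of characteristic $p\ge0$. The product
$$u\der_i\circ v\der_j=v\der_j(u)\der_i$$
of vector fields in $n$ variables is right-symmetric. The resulting algebra is denoted by $W_n$, $W_n^+$ (for $p=0$) or $W_n(\mathbf m)$ (for $p>0$), according as the coefficients are Laurent polynomials, polynomials or divided powers. Dzhumadil'daev \cite{Dz} proved that these algebras satisfy the standard identity
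\begin{equation}\label{standard}
\sum_{\sigma\in Sym_{2n}}\sign\sigma\;t_{\sigma(1)}\circ(t_{\sigma(2)}\circ\cdots(t_{\sigma(2n)}\circ t_{2n+1})\cdots)=0.
\end{equation}
He also showed that, among \emph{left} identities (multilinear, if $p>0$), it has minimal degree, and its permutations span all those of that degree. Here a polynomial is left if all its monomials are bracketed as in (\ref{standard}). This is a strong restriction: multilinear right-symmetric polynomials of degree $k$ form a space of dimension $k^{k-1}$, and the left ones form a subspace of dimension $k!$.

Dzhumadil'daev and L\"ofwall \cite{DL} applied rooted trees to the identities of Witt algebras. For $p=0$, Kozybaev and Umirbaev \cite{KU}, who use the opposite product, described the identities in left multiplication operators through the identities of $Mat_n$. For arbitrary identities of $W_n^+$ they proved that the degree is at least $n+1$. Bruned and Laubie \cite{BL} interpreted the theorem of \cite{Dz} as a statement on the elementary differentials of trees without branching.

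The finite basis problem is settled in rank $1$ for $p=0$. The identities of $W_1^+$ follow from right-symmetry and (\ref{standard}), that is, from the Novikov identities \cite{MLU}. Moreover, every variety of Novikov algebras is finitely based \cite{DIU}. On the other hand, Ismailov and Umirbaev \cite{IU}, using methods of L'vov and Isaev, constructed a finite-dimensional metabelian right-symmetric algebra with no finite basis of identities.

Our main result is Theorem \ref{main}. Its first two parts remove the word ``left'' from Dzhumadil'daev's theorem: \emph{the minimal degree of an arbitrary identity is $2n+1$, and all identities of this degree are linear combinations of standard ones.} Its third part says that \emph{the identities of $W_n$ and $W_n^+$ have no finite basis if $n\ge4$.} Over an infinite field of odd characteristic, the same holds for the finite-dimensional simple algebras $W_n(\mathbf m)$, $n\ge3$.

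The first two parts are proved by colouring trees, which extends the staircase argument for matrices. For the third part we write down an infinite series of identities, encoded by commutative polynomials as in Formanek's construction of central polynomials \cite{Formanek}. We evaluate them on an algebra built from vector fields in $n+1$ variables. A dimension count then shows that identities of bounded degree have too few consequences. The following cases remain open.

\medskip
\noindent{\bf Problem.} {\it Are the identities of $W_2$ and $W_3$ finitely based in characteristic $0$?}

\section{Right-symmetric algebras}

An algebra with product $\circ$ is \emph{right-symmetric} if the associator $a\circ(b\circ c)-(a\circ b)\circ c$ is symmetric in $b$ and $c$. We put $l_ab=a\circ b$, writing operators to the left of their arguments. The \emph{braces} (see \cite{OG}) are defined by $a\{\,\}=a$ and
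$$a\{b_1,\ldots,b_k\}=a\{b_1,\ldots,b_{k-1}\}\circ b_k-\sum_{i<k}a\{b_1,\ldots,b_i\circ b_k,\ldots,b_{k-1}\}.$$

Let $U$ be a unital commutative associative $K$-algebra with commuting derivations $\D=\{\der_1,\ldots,\der_n\}$. The \emph{Witt algebra $U\D$ of rank $n$} is the free $U$-module with basis $\D$ and the product given in the introduction. We write its elements as $a=\sum a^i\der_i$. The product $a\circ b$ is obtained by applying the derivation $b$ to the coefficients of $a$. The Leibniz rule and induction on $k$ give
\begin{equation}\label{brace}
a\{b_1,\ldots,b_k\}=\sum_{i,j_1,\ldots,j_k}b_1^{j_1}\cdots b_k^{j_k}\,\der_{j_1}\cdots\der_{j_k}(a^i)\,\der_i.
\end{equation}
So braces are $U$-linear in each of $b_1,\ldots,b_k$. In particular, $l_a$ is given by the matrix $(\der_ja^i)\in Mat_n(U)$.

The algebras $W_n$, $W_n^+$ and $W_n(\mathbf m)$ correspond to
$$U=K[x_1^{\pm1},\ldots,x_n^{\pm1}],\qquad K[x_1,\ldots,x_n],\qquad O_n(\mathbf m).$$
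Here $O_n(\mathbf m)$ is the divided power algebra with basis $x^{(\alpha)}$, $0\le\alpha_i<p^{m_i}$, and $\der_ix^{(\alpha)}=x^{(\alpha-\eps_i)}$, where $\eps_i$ is the $i$-th unit vector. For $p=0$ we put $x^{(\alpha)}=x^\alpha/\alpha!$. We have $W_n^+\subseteq W_n$. For $\mathbf 1=(1,\ldots,1)$ we have $W_n(\mathbf 1)\subseteq W_n(\mathbf m)$ and $O_n(\mathbf 1)=K[x_1,\ldots,x_n]/(x_1^p,\ldots,x_n^p)$.

Let $B$ be a subalgebra of $U\D$, and let $Q\subseteq U$ be a subspace stable under the derivations from $B$. Take a copy $[Q]=\{[u]:u\in Q\}$ of $Q$, and denote by $B\ltimes Q$ the space $B\oplus[Q]$ with the product
$$(b+[u])\circ(b'+[u'])=b\circ b'+[b'(u)].$$
The induction that proves (\ref{brace}) also gives, for $b_1,\ldots,b_k\in B$,
\begin{equation}\label{brace2}
[u]\{b_1,\ldots,b_k\}=\Bigl[\,\sum b_1^{j_1}\cdots b_k^{j_k}\,\der_{j_1}\cdots\der_{j_k}(u)\Bigr].
\end{equation}

\begin{lm}\label{ext}
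If $b^1\in K$ for all $b\in B$, then $B\ltimes Q$ is a homomorphic image of a subalgebra of $U\D\otimes K[\varepsilon]/(\varepsilon^2)$.
\end{lm}

{\bf Proof.} For $b\in B$ and $v\in U\D$ we have $(b\circ v)^1=0$ and $(v\circ b)^1=b(v^1)$. Hence $b+\varepsilon v\mapsto b+[v^1]$ is a homomorphism of $B\oplus\varepsilon U\D$ onto $B\ltimes U$. Restrict it to the preimage of $B\ltimes Q$. $\bullet$

\section{Right-symmetric identities}

Let $F$ be the free right-symmetric algebra on $t_1,t_2,\ldots$. By \cite{CL,DL}, it has a basis of rooted trees with vertices labelled by the generators. The product $T\circ T'$ is the sum of all ways to make the root of $T'$ a child of a vertex of $T$. It follows that the tree with root $t_i$ and branches $T_1,\ldots,T_k$ is the element $t_i\{T_1,\ldots,T_k\}$. A tree is a \emph{path} if no vertex has more than one child. The paths are the left monomials $t_{i_1}\circ(t_{i_2}\circ\cdots(t_{i_{k-1}}\circ t_{i_k})\cdots)$.

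An element of $F$ is an \emph{identity} of an algebra $A$ if all its values on $A$ are zero. The identities of $A$ form a T-ideal, that is, an ideal stable under all endomorphisms of $F$. A polynomial \emph{follows} from a set of identities if it lies in the T-ideal they generate. The algebra $A$ has a \emph{finite basis of identities} if all its identities follow from finitely many of them. If $K$ is infinite, then T-ideals are multihomogeneous, and the identities of $A$ hold in $A\otimes S$ for every commutative associative $K$-algebra $S$.

Denote the left side of (\ref{standard}) by $s_{2n}^{rsym}(t_1,\ldots,t_{2n+1})$. We can now state the main result.

\begin{thm}\label{main}
Let $A=W_n$ or $W_n^+$ if $p=0$, and let $A=W_n(\mathbf m)$, with $p^{m_i}>2$ for all $i$, if $p>0$. If $0<p\le2n+1$, only multilinear identities are considered in {\rm i)} and {\rm ii)}.

{\rm i)} $A$ has no nonzero identity of degree less than $2n+1$.

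{\rm ii)} Every identity of $A$ of degree $2n+1$ is a linear combination of the polynomials $s_{2n}^{rsym}(t_{i_1},\ldots,t_{i_{2n+1}})$. The multilinear identities in $t_1,\ldots,t_{2n+1}$ form a space of dimension $2n+1$.

{\rm iii)} Suppose that $p=0$ and $n\ge4$, or that $K$ is infinite, $p>2$ and $n\ge3$. Then $A$ has no finite basis of identities.
\end{thm}

Some restrictions in small characteristic are necessary. In $W_n(\mathbf 1)$ we have $\der_i^p=0$. By (\ref{brace}), the tree $t_1\{t_2,\ldots,t_2\}$ with $p$ copies of $t_2$ is therefore an identity of degree $p+1$. If $p=2$, then $t_1\{t_2,t_3,\ldots,t_{n+2}\}$ is a multilinear identity of $W_n(\mathbf 1)$ of degree $n+2$.

\section{Minimal identities of right-symmetric Witt algebras}

A multilinear polynomial in the variables $t_v$, $v\in V$, has the form $f=\sum\gamma_TT$, where $T$ runs over the rooted trees with vertex set $V$. We say that $T$ \emph{occurs} in $f$ if $\gamma_T\ne0$.

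A \emph{test of rank $n$} on $V$ consists of a colouring $\chi:V\to\{1,\ldots,n\}$, vectors $\alpha_v\in\{0,1,2\}^n$ for $v\in V$, and a root colour $j\in\{1,\ldots,n\}$. A tree \emph{passes} the test if its root has colour $j$ and, for all $v$ and $i$, the vertex $v$ has exactly $\alpha_{v,i}$ children of colour $i$. We call $f$ \emph{$n$-null} if, for every test of rank $n$, the sum of $\gamma_T$ over the trees that pass it is zero.

Parts i) and ii) of Theorem \ref{main} will be deduced from the next statement.

\begin{thm}\label{null}
Let $f$ be $n$-null. If $|V|\le2n$, then $f=0$. If $|V|=2n+1$, then only paths occur in $f$.
\end{thm}

\begin{lm}\label{test}
Every multilinear identity of an algebra $A$ from Theorem \ref{main} is $n$-null.
\end{lm}

{\bf Proof.} Given a test, substitute $x^{(\alpha_v)}\der_{\chi(v)}$ for $t_v$. These elements lie in $A$; for $p>0$ this uses $p^{m_i}>2$. By (\ref{brace}), a tree $T$ with root $\rho$ takes the value
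$$\prod_{v\in V}\der^{\delta_v}\bigl(x^{(\alpha_v)}\bigr)\,\der_{\chi(\rho)},$$
where $\delta_{v,i}$ is the number of children of $v$ of colour $i$. The constant term of the coefficient of $\der_j$ is $1$ if $T$ passes the test, and $0$ otherwise. $\bullet$

\medskip
In a tree with at least three vertices, call a pair of vertices $u,w$ \emph{removable} in each of the following cases:
\begin{itemize}
\item[(a)] $u$ and $w$ are leaves with a common parent $z$;
\item[(b)] $u$ is a leaf and the only child of $w$, and $w$ has a parent $z$;
\item[(c)] $u$ is the root, $w$ is its only child, and $w$ has exactly one child.
\end{itemize}
Deleting such a pair leaves a rooted tree. A leaf at maximal distance from the root always belongs to a pair of type (a) or (b).

\begin{lm}\label{delete}
Let $n\ge2$, let $T$ occur in an $n$-null polynomial $f$, and let $u,w$ be a removable pair of $T$. Then $T\setminus\{u,w\}$ occurs in an $(n-1)$-null polynomial.
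\end{lm}

{\bf Proof.} Put $V'=V\setminus\{u,w\}$. For a tree $S$ on $V'$, define a tree $S^+$ on $V$ as follows. In cases (a) and (b), attach $u,w$ to $z$ as they are attached in $T$. In case (c), put $S^+=t_u\circ(t_w\circ S)$. The tree $T\setminus\{u,w\}$ occurs in $f'=\sum_S\gamma_{S^+}S$. We show that $f'$ is $(n-1)$-null.

Take a test of rank $n-1$ on $V'$ with root colour $j$. Extend it to a test of rank $n$ on $V$ by giving colour $n$ to $u$ and $w$, and setting
\begin{itemize}
\item[(a)] $\alpha_u=\alpha_w=0$ and $\alpha_{z,n}=2$, with root colour $j$;
\item[(b)] $\alpha_u=0$, $\alpha_w=\eps_n$ and $\alpha_{z,n}=1$, with root colour $j$;
\item[(c)] $\alpha_u=\eps_n$ and $\alpha_w=\eps_j$, with root colour $n$.
\end{itemize}
All other $\alpha_{v,n}$ are zero.

Suppose that a tree passes the extended test. Only $u$ and $w$ have colour $n$, and no vertex is its own child. In case (a), both must be leaves attached to $z$. In case (b), the child of $w$ must be $u$, so $w$ is a child of $z$. In case (c), the child of $u$ must be $w$, so $u$ is the root. Thus the trees passing the extended test are exactly the trees $S^+$ for which $S$ passes the original one. The sum of their coefficients in $f$ is zero. $\bullet$

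\medskip
{\bf Proof of Theorem \ref{null}.} A tree with at most two vertices, or with three vertices and two leaves, is determined by the numbers of children of its vertices. It is therefore the only tree passing a suitable test with constant colouring, and it does not occur in $f$. This settles the cases $n=1$ and $|V|\le2$.

Let $n\ge2$ and argue by induction on $n$. If $3\le|V|\le2n$, then every tree on $V$ has a removable pair, and Lemma \ref{delete} gives $f=0$.

Now let $|V|=2n+1$, and suppose that a tree $T$ which is not a path occurs in $f$. By Lemma \ref{delete} and the induction hypothesis,
\begin{equation}\label{star}
\text{deleting any removable pair from $T$ leaves a path.}
\end{equation}
In particular, $T$ is obtained from a path by attaching to one vertex $z$ either two leaves or a chain of two vertices. So $z$ is the only vertex with several children. The branches at $z$ are two or three paths, which we call legs. Let $h$ be the distance from $z$ to the root.

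We apply (\ref{star}) three times. First, $h\le1$, since otherwise a deletion of type (c) would preserve the branching. Second, each leg has at most two vertices, since otherwise a deletion of type (b) would preserve it. Third, if there are three legs, then each has one vertex, since deleting a leg of two vertices would leave two legs. Hence $|V|\le6$. So $|V|=5$, $n=2$, and up to renumbering $T$ is one of
$$T_1=t_1\circ\bigl(t_2\{t_3,t_4,t_5\}\bigr),\qquad
T_2=t_1\circ\bigl(t_2\{t_3,t_4\circ t_5\}\bigr),$$
$$T_3=t_1\{t_2\circ t_3,\,t_4\circ t_5\}.$$

Give colour $2$ to the vertices $1,5$ and colour $1$ to the vertices $2,3,4$. Take root colour $2$, and read off the vectors $\alpha_v$ from $T$. Their entries are at most $2$, so this is a test. In any tree passing it, $5$ is a leaf with the same parent as in $T$, and hence $1$ is the root.

For $T=T_1$ or $T_2$, the vertices $3$ and $4$ have no children of colour $1$. So the only child of $1$ must be $2$, and only $T$ passes the test. For $T=T_3$, the only other tree that passes is $t_1\{t_3,\,t_2\circ(t_4\circ t_5)\}$. It has a leg of three vertices, so by the above it does not occur in $f$. In all cases the test gives $\gamma_T=0$, a contradiction. $\bullet$

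\medskip
{\bf Proof of Theorem \ref{main}, parts i) and ii).} Let $f$ be a multilinear identity of degree $k$. By Lemma \ref{test} and Theorem \ref{null}, $f=0$ if $k\le2n$. If $k=2n+1$, then
$$f=\sum_{i=1}^{2n+1}g_i(l_{t_1},\ldots,\widehat{l_{t_i}},\ldots,l_{t_{2n+1}})\,t_i,$$
where the $g_i$ are multilinear associative polynomials of degree $2n$.

We finish as in \cite{Dz,KU}. Substitute a constant vector field for $t_i$ and linear vector fields for the other variables. Then $l_{t_i}$ becomes zero and the other $l_{t_j}$ become arbitrary matrices over $K$. Hence $g_i$ is an identity of $Mat_n(K)$. By the Amitsur--Levitzki theorem it is a multiple of the standard polynomial. Conversely, the same theorem for $Mat_n(U)$ shows that (\ref{standard}) holds in $A$. The $2n+1$ standard polynomials with different last variables have no tree in common, so they are linearly independent.

Finally, let $p=0$ or $p>2n+1$, and let $f$ be any identity of degree at most $2n+1$. Since $|K|>2n+1$, its multihomogeneous components are identities. Each component is recovered from its full linearization by identifying variables and dividing by a product of factorials, which is nonzero in $K$. So the general case follows from the multilinear one. $\bullet$

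\section{Higher identities of right-symmetric Witt algebras}

In this section the assumptions of Theorem \ref{main} iii) hold, and $r=n-2$. Choose distinct generators of $F$ and name them $\mathsf a,\mathsf b_1,\mathsf b_2,\mathsf q$ and $\mathsf c_j$, $3\le j\le r$. For $n\le4$ there are no letters $\mathsf c_j$. Put $L=l_{\mathsf a}$ and $(\mathsf v_1,\mathsf v_2,\mathsf v_3)=(\mathsf b_1,\mathsf b_2,\mathsf a)$. Define a linear map
$$\Phi:K[\xi_1,\ldots,\xi_r,\eta_1,\eta_2,\eta_3]\to F$$
by sending $\xi_1^{k_1}\cdots\xi_r^{k_r}\eta_1^{h_1}\eta_2^{h_2}\eta_3^{h_3}$ to
\begin{multline}\label{Phi}
\sum_{\sigma\in Sym_3}\sign\sigma\;\mathsf q\bigl\{L^{k_1}(\mathsf b_1\circ L^{h_1}\mathsf v_{\sigma(1)}),\ L^{k_2}(\mathsf b_2\circ L^{h_2}\mathsf v_{\sigma(2)}),\\
L^{k_3}\mathsf c_3,\ \ldots,\ L^{k_r}\mathsf c_r,\ L^{h_3}\mathsf v_{\sigma(3)}\bigr\},
\end{multline}
where $k_2=0$ if $n=3$. Let
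$$G(\xi,\eta)=\prod_{1\le i<j\le r}(\xi_i-\xi_j)\ \prod_{i=1}^r\prod_{j=1}^3(\xi_i-\eta_j).$$

Let $I_d$ be the T-ideal generated by the identities of $A$ of degree at most $d$. Let $J$ be the T-ideal of all identities of $W_{n+1}^+$ if $p=0$, and of $W_{n+1}(\mathbf 1)$ if $p>0$. We prove part iii) in the following stronger form.

\begin{thm}\label{series}
For every $g\in K[\xi_1,\ldots,\xi_r]$, the polynomial $\Phi(gG)$ is an identity of $A$. There is no $d$ such that all these polynomials lie in $I_d+J$.
\end{thm}

The proof uses four lemmas.

\begin{lm}\label{holds}
$\Phi(gG)$ is an identity of every Witt algebra $U\D$ of rank $n$.
\end{lm}

{\bf Proof.} Evaluate (\ref{Phi}) in $U\D=U^n$. The operators $l_{\mathsf a},l_{\mathsf b_1},l_{\mathsf b_2}$ become $n\times n$ matrices $X,Y_1,Y_2$. The letters $\mathsf v_i,\mathsf c_j$ become vectors $v_i,c_j$. By (\ref{brace}), $\mathsf q\{\cdots\}$ becomes a $U$-multilinear map $\Theta$. We show that the value of $\Phi(gG)$ is zero for arbitrary matrices, vectors and multilinear maps.

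The coordinates of this value are polynomials over $K$ in the entries of these data. We may therefore assume that the entries lie in the algebraic closure of $K$. By Zariski density we may also assume that $X$ has distinct eigenvalues $\mu_1,\ldots,\mu_n$. Let $\pi_1,\ldots,\pi_n$ be its spectral projections, and replace each $X^{k_j}$ by $\sum_i\mu_i^{k_j}\pi_i$. The value becomes the sum, over $i_1,\ldots,i_r\in\{1,\ldots,n\}$, of
\begin{multline*}
g(\mu_{i_1},\ldots,\mu_{i_r})\prod_{j<k}(\mu_{i_j}-\mu_{i_k})\sum_{\sigma\in Sym_3}\sign\sigma\\
\times\Theta\bigl(\pi_{i_1}Y_1Nv_{\sigma(1)},\ \pi_{i_2}Y_2Nv_{\sigma(2)},\ \pi_{i_3}c_3,\ldots,\pi_{i_r}c_r,\ Nv_{\sigma(3)}\bigr).
\end{multline*}
Here $N=(\mu_{i_1}-X)\cdots(\mu_{i_r}-X)$, and $\pi_{i_2}$ is omitted if $n=3$. If two of the indices coincide, the product of differences vanishes. Otherwise $N$ has rank $n-r=2$. Then $Nv_1,Nv_2,Nv_3$ are linearly dependent, and the alternating sum vanishes. $\bullet$

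\medskip
We next construct an algebra on which these identities fail. Let $R=K[\beta_1,\ldots,\beta_r]$ be a polynomial ring. If $p=0$, put
$$U=R[[x,z_1,z_2,w_1,\ldots,w_r]].$$
If $p>0$, let $U$ be the quotient of this ring by the $p$-th powers of the $n+1$ variables $x,z_i,w_j$. Let $\D$ consist of the partial derivatives in these variables, with $\der_x$ listed first. For $1\le j\le r$ put
$$e_j=(1+\beta_jx)^{-1},\qquad\kappa_j=\beta_je_j,\qquad\lambda_j=e_jy_j,\qquad c_j=\der_{w_j},$$
where the $y_j$ are as follows.
\begin{itemize}
\item If $n\ge4$, then $y_j=w_j-z_j^2/2$ for $j=1,2$, and $y_j=w_j$ for $j\ge3$.
\item If $n=3$, then $y_1=w_1-z_1^2/2-z_2^2/2$. In this case $\beta_2,e_2,\kappa_2,\lambda_2,c_2$ are second names for $\beta_1,e_1,\kappa_1,\lambda_1,c_1$.
\end{itemize}
Define the vector fields
$$a=\der_x+\sum_{j=1}^r\beta_j\lambda_jc_j,\qquad b_i=\der_{z_i}+z_ic_i\quad(i=1,2),$$
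and the function $q=x\lambda_1\lambda_2\prod_{j=3}^r\lambda_j$. Since $a(y_j)=\kappa_jy_j$, we have
\begin{equation}\label{deriv}
a(x)=1,\quad a(e_j)=-\kappa_je_j,\quad a(\kappa_j)=-\kappa_j^2,\quad a(\lambda_j)=0.
\end{equation}
The fields $b_1,b_2$ annihilate all of $x,e_j,\kappa_j,\lambda_j$. For $1\le j,k\le r$, the field $c_k$ annihilates $x,e_j,\kappa_j$, and $c_k(\lambda_j)=\delta_{kj}e_j$.

Let $Q$ be the unital $K$-algebra generated by $x$ and all $e_j,\kappa_j,\lambda_j$. Put
$$M=\sum_{j=1}^rK[\kappa_j]\,c_j,\qquad B=Ka+Kb_1+Kb_2+M,\qquad E=B\ltimes Q.$$
The formulas above show that $B$ is a subalgebra preserving $Q$, and they give the multiplication table of $E$. For $h\in K[\kappa_j]$ and $u\in Q$,
\begin{equation}\label{table}
\begin{gathered}
b_i\circ b_i=c_i,\qquad a\circ hc_j=\kappa_jh\,c_j,\qquad hc_j\circ a=\der_x(h)\,c_j,\\
[u]\circ a=[a(u)],\qquad[u]\circ hc_j=[h\,c_j(u)].
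\end{gathered}
\end{equation}
\emph{All other products of $a,b_1,b_2$ and elements of $M$ and $[Q]$ are zero.} In particular, $E\circ E\subseteq M+[Q]$, so
$$E_i=Ka+Kb_i+M+[Q],\qquad i=1,2,$$
are subalgebras of $E$.

\begin{lm}\label{sub}
The algebras $E_1$ and $E_2$ satisfy all identities of $A$. The algebra $E$ is right-symmetric and satisfies all identities from $J$.
\end{lm}

{\bf Proof.} The coefficient of $\der_x$ in every element of $B$ lies in $K$. The subalgebra $Ka+Kb_1+M$ lies in the Witt algebra $U\D'$ of rank $n$, where $\D'=\D\setminus\{\der_{z_2}\}$. By Lemma \ref{ext}, $E_1$ satisfies the identities of $U\D'$.

In $U\D'$ the variable $z_2$ is a scalar. Let $S\subseteq U$ be the algebra generated by $R$ and $z_2$. If $p>0$, then $U\D'=W_n(\mathbf 1)\otimes S$. If $p=0$, then $W_n^+\otimes S$ is dense in $U\D'$ for the power series topology, and the product is continuous. Since $A$ contains $W_n(\mathbf 1)$, respectively $W_n^+$, its identities hold in $U\D'$, and hence in $E_1$.

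The proof for $E_2$ is symmetric. For $E$, use the same argument with $U\D$, which has rank $n+1$. $\bullet$

\medskip
Let $\varphi:F\to E$ be the homomorphism that sends $\mathsf a,\mathsf b_i,\mathsf c_j,\mathsf q$ to $a,b_i,c_j,[q]$, and the other generators to $0$. Let $F^*$ be the span of the monomials in these letters that have degree $2$ in each $\mathsf b_i$, degree $1$ in $\mathsf q$ and in each $\mathsf c_j$, and any degree in $\mathsf a$. The image of $\Phi$ lies in $F^*$. For $f\in F^*$ we have $\varphi(f)=[u]$ with $u\in Q$. Denote by $\omega(f)\in R$ the constant term of the series $u$.

\begin{lm}\label{value}
We have $\omega(\Phi(gG))=\gamma\,g(\beta)\,G(\beta,0)$, where $\gamma=1$ if $n\ge4$, and $\gamma=2$ if $n=3$.
\end{lm}

{\bf Proof.} The operator $l_a$ annihilates $b_1,b_2$ and $a$. So $\varphi$ sends (\ref{Phi}) to zero unless $h_1=h_2=h_3=0$. In that case only $\sigma=1$ contributes, by (\ref{table}), and the result is
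$$[q]\{\kappa_1^{k_1}c_1,\ \kappa_2^{k_2}c_2,\ \kappa_3^{k_3}c_3,\ldots,\kappa_r^{k_r}c_r,\ a\}.$$
At the origin $\kappa_j=\beta_j$ and $a=\der_x$. The term of lowest degree in $q$ is $xw_1\cdots w_r$ if $n\ge4$, and $xw_1^2$ if $n=3$. By (\ref{brace2}), the constant term is $\gamma\beta_1^{k_1}\cdots\beta_r^{k_r}$. The lemma follows by linearity. $\bullet$

\medskip
Let $P_d$ be the $K$-span of the products $\kappa_1^i\kappa_2^j$ with $i+j\le d$. Let $H_d\subseteq K[\beta_1,\beta_2]$ be the $K$-span of the constant terms of the series
\begin{equation}\label{H}
\der_x^k\bigl(e_1e_2\kappa_1^i\kappa_2^j\bigr),\qquad i+j\le d,\quad k\ge0.
\end{equation}

\begin{lm}\label{small}
$\omega(I_d\cap F^*)\subseteq H_d\cdot K[\beta_3,\ldots,\beta_r]$.
\end{lm}

{\bf Proof.} Let $u$ be a nonassociative word in our letters with $\varphi(u)\ne0$. The multiplication table gives two restrictions on $u$.
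\begin{itemize}
\item[($\alpha$)] If $u\ne\mathsf b_i$, then every occurrence of $\mathsf b_i$ in $u$ lies in a subword $\mathsf b_i\circ\mathsf b_i$. Indeed, $b_i$ annihilates, on both sides, the value of every word other than $\mathsf b_i$.
\item[($\beta$)] If $u$ has length at least $2$ and does not contain $\mathsf q$, then $u$ is obtained from one of the words $\mathsf b_i\circ\mathsf b_i$, $\mathsf c_j$ by left and right multiplications by $\mathsf a$. This follows by induction from ($\alpha$), $a\circ a=0$ and $M\circ M=0$.
\end{itemize}

Since $K$ is infinite, multihomogeneous components and partial linearizations of identities of $A$ are again identities of $A$. Hence $I_d\cap F^*$ is spanned by elements of $F^*$ of the form
$$\psi=C\bigl(f(u_1,\ldots,u_k)\bigr).$$
Here $f$ is a multihomogeneous identity of $A$ that involves each of its $k$ variables, with $2\le\deg f\le d$. The $u_\nu$ are words, and $C$ is a composition, possibly empty, of left and right multiplications by words, which we call multipliers. We may assume that $\varphi(\psi)\ne0$. Then all $u_\nu$ and all multipliers have nonzero values.

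\emph{Step 1: the position of $\mathsf b_1,\mathsf b_2$ and $\mathsf q$.} Every word other than $\mathsf b_2$ has its value in $E_1$, where $f$ vanishes by Lemma \ref{sub}. So one of the $u_\nu$ is the letter $\mathsf b_2$. Likewise, one of them is $\mathsf b_1$.

Every remaining $u_\nu$, and every multiplier, now has degree at most $1$ in each $\mathsf b_i$. By ($\alpha$), it either equals one of these two letters or contains neither. No multiplier equals $\mathsf b_i$, because $b_i$ annihilates $E\circ E$ on both sides. Thus $f(u_1,\ldots,u_k)$ has degree $2$ in both $\mathsf b_1$ and $\mathsf b_2$. By ($\beta$), it also contains $\mathsf q$. So the multipliers involve only $\mathsf a$ and the $\mathsf c_j$.

\emph{Step 2: the value of $f(u_1,\ldots,u_k)$.} Put
$$M'=\sum_{j=3}^rK[\kappa_j]c_j,\qquad Z=K[\,x,\ e_j,\kappa_j,\lambda_j\ (3\le j\le r)\,].$$
The derivations from $Ka+M'$ preserve $Z$ and annihilate $\lambda_1,\lambda_2$. Consider a word without $\mathsf b_1,\mathsf b_2$. If it does not contain $\mathsf q$, its value is $a$ or lies in $M'$. If it contains $\mathsf q$ once, its value lies in $[\lambda_1\lambda_2Z]$.

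So $\varphi(f(u_1,\ldots,u_k))$ is a linear combination of products of at most $d$ factors. One factor lies in $[\lambda_1\lambda_2Z]$, four factors are $b_1,b_1,b_2,b_2$, and each of the others is $a$ or lies in $M'$. By (\ref{table}), a nonzero product of this kind is obtained by applying a sequence of derivations to a function from $\lambda_1\lambda_2Z$. For each $i=1,2$, exactly one derivation in the sequence is formed from $b_i\circ b_i$ and some number $h$ of factors $a$; it is a scalar multiple of $\kappa_i^hc_i$. Every other derivation is $a$ or lies in $M'$.

Let $\theta$ be one of $\lambda_1\lambda_2$, $e_1\lambda_2$, $\lambda_1e_2$, $e_1e_2$. The elements of $M'$ preserve $\theta P_sZ$. By (\ref{deriv}), $a$ maps $\theta P_sZ$ into $\theta P_{s+1}Z$. If $\theta$ has the factor $\lambda_i$, then $\kappa_i^hc_i$ maps $\theta P_sZ$ into $\theta'P_{s+h}Z$, where $\theta'$ is obtained by replacing this factor by $e_i$. At most $d$ factors $a$ are used altogether. Therefore
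$$\varphi(f(u_1,\ldots,u_k))\in[e_1e_2P_dZ].$$

\emph{Step 3: the action of $C$.} The values of the multipliers lie in $Ka+M'$. Left multiplication by them annihilates $[Q]$. On series in $x$ alone, $a$ acts as $\der_x$ and $M'$ acts as zero. Hence the space
$$\sum_{k\ge0}\der_x^k(e_1e_2P_d)\,Z$$
is stable under $Ka+M'$, and $\varphi(\psi)=[u]$ for some $u$ in this space. The constant terms of the elements of $Z$ lie in $K[\beta_3,\ldots,\beta_r]$, so $\omega(\psi)\in H_d\cdot K[\beta_3,\ldots,\beta_r]$. $\bullet$

\medskip
{\bf Proof of Theorem \ref{series}.} The first statement follows from Lemma \ref{holds}. Suppose that $\Phi(gG)\in I_d+J$ for all $g$. Both ideals are multihomogeneous, so $\Phi(gG)\in(I_d\cap F^*)+(J\cap F^*)$. By Lemma \ref{sub}, $\varphi(J)=0$. Since $p\ne2$, Lemmas \ref{value} and \ref{small} give
$$G(\beta,0)\,R\subseteq H_d\cdot K[\beta_3,\ldots,\beta_r].$$
The polynomial $G(\beta,0)=\prod_{1\le i<j\le r}(\beta_i-\beta_j)\prod_{i=1}^r\beta_i^3$ is homogeneous and nonzero. Expand it in $\beta_3,\ldots,\beta_r$, and let $g_0\in K[\beta_1,\beta_2]$ be a nonzero coefficient. Then $g_0$ is homogeneous, and comparing coefficients gives
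\begin{equation}\label{ideal}
g_0\,K[\beta_1,\beta_2]\subseteq H_d.
\end{equation}

By (\ref{deriv}), the constant term of (\ref{H}) is homogeneous of degree $i+j+k$. So $H_d$ is graded, and each of its homogeneous components has dimension at most $\binom{d+2}{2}$. If $n\ge4$, then $\beta_1,\beta_2$ are independent variables, and the homogeneous components of the left side of (\ref{ideal}) have unbounded dimensions. This is a contradiction.

If $n=3$, then $p>0$ and $\der_x^p=0$ on $U$. So $H_d$ is finite-dimensional, which again contradicts (\ref{ideal}). $\bullet$

\medskip
{\bf Proof of Theorem \ref{main}, part iii).} If $A$ had a finite basis of identities, then all its identities would lie in $I_d$ for some $d$. This contradicts Theorem \ref{series}. $\bullet$

\end{document}
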